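\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\DD}{C^\infty_\mathrm{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\CCR}{\mathrm{CCR}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\Abos}{\mathfrak{A}_\mathrm{bos}}
\newcommand{\Aferm}{\mathfrak{A}_\mathrm{ferm}}
\newcommand{\CAlg}{\mathsf{C^*Alg}}
\newcommand{\GHG}{\mathsf{GlobHypGreen}}
\newcommand{\GHD}{\mathsf{GlobHypDef}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
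\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\title{Locally Covariant Quantum Fields without Time Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"ar and Ginoux that Green-hyperbolic operators yield bosonic and fermionic locally covariant quantum field theories.
It uses no splitting, smoothing or extension theorem for Cauchy hypersurfaces.
The fermionic scalar product is positive because the flow of a current maps a compact set into itself.
\end{abstract}

\maketitle

\section{Introduction}

A locally covariant quantum field theory \cite{BFV} assigns algebras to spacetimes and embeddings of algebras to embeddings of spacetimes.
Causally disjoint regions should give commuting or super-commuting subalgebras, and a region containing a Cauchy hypersurface should give the whole algebra.
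B\"ar and Ginoux \cite[Thms.~3.10 and 3.20]{BG} showed that formally self-adjoint Green-hyperbolic operators define a bosonic theory of this kind, and that first order operators of definite type define a fermionic one.
We prove both statements in their original generality, including the variant for real fermions.

The argument in \cite{BG} works largely with solutions of the field equation.
The fermionic scalar product is an integral over a smooth spacelike Cauchy hypersurface.
One has to show that it is independent of the hypersurface, and one has to extend pieces of hypersurfaces from a subregion to the ambient spacetime.
These steps rest on the smoothing theory of Bernal and S\'anchez \cite{BS1,BS2}.
It is well known that much of the work disappears if one uses test sections modulo the field equation throughout, see e.g.\ \cite{BDS,FV,HHS}, and we follow this practice.
In the shortest treatments known to us, two steps still require Cauchy hypersurfaces to be constructed.
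We remove the construction from both.

The first is the positivity of the fermionic scalar product.
It can be ignored if one only wants $*$-algebras, as in \cite{BDS}, but it is the essential condition for C$^*$-algebras, see \cite{HS}.
It is usually read off from an integral over a smooth spacelike Cauchy hypersurface \cite{D82,BG}; for a recent account see \cite[Lemma~4.3]{F}.
The existence of such a hypersurface is the main result of \cite{BS1}.
We observe instead that the current of the solution $G_+\phi$ generates a flow which maps the causal hull of $\supp\phi$ into itself.
So the volume of this compact set cannot grow, and its initial rate of decrease is exactly the squared norm of $\phi$.

The second is the time slice axiom.
The standard proof, whose idea goes back at least to Dimock \cite{D80}, cuts off a solution between two disjoint Cauchy hypersurfaces of the ambient spacetime lying in the given region \cite{FV,HHS}.
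These have to be produced first, usually from a splitting theorem.
With a partition of unity consisting of three functions, the one hypersurface given by the hypothesis is enough, however rough it is.

From Lorentzian geometry we then need only the textbook facts (C1) and (C2) below.
As in \cite{BG}, the algebras are the standard CCR and CAR algebras, which are recalled in the appendix.
No result of \cite{BG} is used.
Lemmas~\ref{l:green} and \ref{l:current}, Proposition~\ref{p:phase}~(i),~(ii) and Proposition~\ref{p:sol} are known, see \cite{D82,BGP,BG,B}, and their proofs are included.
The volume argument is the familiar one for trapping regions of dynamical systems, but we have not seen it applied to this problem.
Minguzzi \cite{M} has removed the time function from the related vacuum conservation theorem by working with Lipschitz hypersurfaces.

\section{Fields on globally hyperbolic manifolds}

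\subsection{Causal vector fields}

A \emph{spacetime} is a time-oriented Lorentzian manifold $(M,g)$ of signature $(-+\cdots+)$.
It may have any dimension and need not be connected or orientable.
We write $\mathrm{dV}$ for its volume density, and $J_\pm$ and $I_\pm$ for causal and chronological futures and pasts.
A subset $\Sigma\subset M$ is a \emph{Cauchy hypersurface} if each inextensible timelike curve hits it precisely once, and $M$ is \emph{globally hyperbolic} if such a subset exists.
In that case the following hold for all compact $K,K'\subset M$, see \cite[Ch.~14]{ON} and \cite[App.~A.5]{BGP}.
\begin{itemize}
\item[(C1)] The sets $J_\pm(K)$ are closed and $J_+(K)\cap J_-(K')$ is compact.
\item[(C2)] $M$ is the disjoint union of $\Sigma$ and the open sets $I_+(\Sigma)$ and $I_-(\Sigma)$.
One has $J_\pm(\Sigma)=\Sigma\cup I_\pm(\Sigma)$, and the sets $J_\pm(K)\cap J_\mp(\Sigma)$ are compact.
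\end{itemize}

The next lemma takes the place of integration over a spacelike hypersurface.

\begin{lemma}\label{l:flow}
Let $M$ be globally hyperbolic and let $K\subset M$ be compact.
Let $X$ be a smooth vector field which at each point is zero or past-directed causal.
If $\supp X\subset J_+(K)$ and $\supp(\dive X)\subset K$, then
\[
\int_M\dive X\dV\le0 .
\]
\end{lemma}

\begin{proof}
The set $C:=J_+(K)\cap J_-(K)$ is compact and contains $K$.
Consider a non-constant integral curve of $X$ starting in $C$.
Since $X$ has no zero on it, it lies in $\supp X\subset J_+(K)$.
Since it is past-directed causal, it stays in $J_-(K)$ for $t\ge0$.
Hence the flow $\Theta_t$ of $X$ is defined on $C$ for all $t\ge0$, and $\Theta_t(C)\subset C$.
By change of variables and the definition of the divergence,
\[
0\ \ge\ \frac{d}{dt}\Big|_{t=0^+}\vol(\Theta_t(C))
=\frac{d}{dt}\Big|_{t=0^+}\int_C\Theta_t^*\mathrm{dV}
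=\int_C\dive X\dV=\int_M\dive X\dV .\qedhere
\]
\end{proof}

No regularity of the boundary of $C$ is involved.

\subsection{Green's operators}

Let $S\to M$ be a real or complex vector bundle with a non-degenerate, possibly indefinite, symmetric or Hermitian inner product $\ip{\cdot}{\cdot}$, linear in the first argument.
A linear differential operator $P$ on $S$ is \emph{formally self-adjoint} if $\int_M\ip{Pu}{v}\dV=\int_M\ip{u}{Pv}\dV$ for all smooth sections $u,v$ whose supports have compact intersection.
\emph{Green's operators} for $P$ are linear maps $G_\pm:\DD(M,S)\to\Cinf(M,S)$ with
\[
PG_\pm\phi=G_\pm P\phi=\phi
\quad\text{and}\quad
\supp(G_\pm\phi)\subset J_\pm(\supp\phi)
\]
for all $\phi$.
We put $G:=G_+-G_-$.
The letters $\phi,\psi$ always denote compactly supported smooth sections.

\begin{definition}
A \emph{field} is a triple $(M,S,P)$ in which $M$ is globally hyperbolic and $P$ is formally self-adjoint and has Green's operators.
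It is called real or complex according as $S$ is.
\end{definition}

The Green-hyperbolic operators of \cite{BG} have Green's operators on every globally hyperbolic subregion.
We need them only on $M$ itself.

\begin{lemma}\label{l:green}
Let $(M,S,P)$ be a field.
\begin{enumerate}[(i)]
\item $\int_M\ip{G_\pm\phi}{\psi}\dV=\int_M\ip{\phi}{G_\mp\psi}\dV$ for all $\phi,\psi$.
\item If $u\in\Cinf(M,S)$ is supported in $J_\pm(K)$ for some compact $K$ and $Pu$ has compact support, then $u=G_\pm Pu$.
In particular, $G_\pm$ are unique.
\item $\ker G=P(\DD(M,S))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u$ as in (ii), the supports of $u$ and $G_\mp\psi$ have compact intersection by (C1).
Therefore
\[
\int_M\ip{u}{\psi}\dV=\int_M\ip{u}{PG_\mp\psi}\dV=\int_M\ip{Pu}{G_\mp\psi}\dV .
\]
The case $u=G_\pm\phi$ is (i).
By (i), the right-hand side equals $\int_M\ip{G_\pm Pu}{\psi}\dV$, and (ii) follows since $\psi$ is arbitrary.
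As to (iii), we have $GP\phi=0$ by definition.
If $G\phi=0$, then $G_+\phi=G_-\phi$ has compact support by (C1), and $\phi=PG_+\phi$.
\end{proof}

\subsection{Currents}

Let $(M,S,P)$ be a complex field with $P$ of first order.
The principal symbol is characterized by $\sigma_P(dh)u=P(hu)-hPu$ for real functions $h$.
The \emph{current} of two smooth sections $u,v$ is the complex vector field $X(u,v)$ defined by
\[
\xi(X(u,v))=\ip{i\sigma_P(\xi)u}{v}\qquad\text{for all }\xi\in T^*M .
\]

\begin{lemma}\label{l:current}
We have $\dive X(u,v)=i\ip{Pu}{v}-i\ip{u}{Pv}$.
\end{lemma}

\begin{proof}
Write $X=X(u,v)$.
For every $h\in\DD(M,\R)$,
\begin{align*}
\int_Mh\dive X\dV=-\int_Mdh(X)\dV
&=i\int_M\ip{hPu-P(hu)}{v}\dV\\
&=i\int_Mh\,\big(\ip{Pu}{v}-\ip{u}{Pv}\big)\dV .\qedhere
\end{align*}
\end{proof}

\section{Local algebras}

We first verify the axioms for vector spaces, for both statistics at once, and then pass to algebras.

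\subsection{Phase spaces}

\begin{definition}
A \emph{morphism} of fields $(M_1,S_1,P_1)\to(M_2,S_2,P_2)$ consists of an isometric open embedding $M_1\to M_2$ preserving the time-orientation and of a bundle map over it which is an isometric isomorphism on each fiber.
Regarding both maps as inclusions, we require that $P_1$ be the restriction of $P_2$ and that $M_1$ be \emph{causally compatible}, i.e.,
\[
J_\pm^{M_1}(x)=J_\pm^{M_2}(x)\cap M_1\qquad\text{for all }x\in M_1 .
\]
It is a \emph{Cauchy morphism} if $M_1$ contains a Cauchy hypersurface of $M_2$.
Two morphisms with the same target are \emph{causally disjoint} if their images $N,N'$ satisfy $(J_+(N)\cup J_-(N))\cap N'=\emptyset$.
\end{definition}

The \emph{phase space} of a field is
\[
V(M,S,P):=\DD(M,S)/\ker G,\qquad
\omega([\phi],[\psi]):=\int_M\ip{G\phi}{\psi}\dV .
\]
By Lemma~\ref{l:green}~(i), the integral is skew-symmetric in the real case and skew-Hermitian in the complex case.
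It vanishes for all $\psi$ exactly when $G\phi=0$.
Hence $\omega$ is well defined and non-degenerate.

\begin{prop}\label{p:phase}
Extension by zero makes $V$ a functor with the following properties.
\begin{enumerate}[(i)]
\item Each morphism induces an injective linear map which preserves $\omega$.
\item Causally disjoint morphisms induce maps with $\omega$-orthogonal images.
\item Each Cauchy morphism induces a bijection.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a morphism, written as an inclusion $M_1\subset M_2$, and let $G_\pm$ be the Green's operators of $P_2$.
Extension by zero intertwines $P_1$ and $P_2$, so it descends to phase spaces by Lemma~\ref{l:green}~(iii).
It respects identities and compositions.

(i) Let $\phi\in\DD(M_1,S_1)$.
The section $u=(G_\pm\phi)|_{M_1}$ solves $P_1u=\phi$, and by causal compatibility it is supported in $J^{M_1}_\pm(\supp\phi)$.
By Lemma~\ref{l:green}~(ii), it is the image of $\phi$ under the corresponding Green's operator of $P_1$.
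Thus $\omega$ is preserved, and injectivity follows from non-degeneracy.

(ii) If $\phi$ and $\psi$ are supported in causally disjoint regions, then $G\phi$ and $\psi$ have disjoint supports.

(iii) Let $\Sigma\subset M_1$ be a Cauchy hypersurface of $M_2$.
Choose a smooth partition of unity $\chi_-+\chi_0+\chi_+=1$ on $M_2$ subordinate to the open cover $I_-(\Sigma)$, $M_1$, $I_+(\Sigma)$.
Given $\phi\in\DD(M_2,S_2)$, put
\[
\eta:=\chi_-\,G_+\phi+\chi_+\,G_-\phi .
\]
This section has compact support by (C2), so $[\phi]=[\phi-P_2\eta]$.
Since $\chi_0=1$ on $\Sigma$, the complement of $\supp\chi_0$ is the union of the two open sets $I_\pm(\Sigma)\setminus\supp\chi_0$.
On these we have $\chi_\pm=1$ and $\chi_\mp=0$, hence $\eta=G_\mp\phi$ and $P_2\eta=\phi$.
So the compact support of $\phi-P_2\eta$ lies in $\supp\chi_0\subset M_1$, which proves surjectivity.
\end{proof}

\subsection{The bosonic theory}

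Let $\GHG$ be the category of real fields, and let $\CAlg$ be the category of unital C$^*$-algebras and injective unital $*$-homomorphisms.
On $\GHG$, the functor $(V,\omega)$ takes values in symplectic vector spaces; it is called $\mathrm{SYMPL}$ in \cite{BG}.
Composing it with the functor $\CCR$ of Appendix~\ref{s:app} gives
\[
\Abos:=\CCR\circ(V,\omega):\GHG\longrightarrow\CAlg .
\]

\begin{thm}[{B\"ar and Ginoux \cite[Thm.~3.10]{BG}}]\label{t:bos}
The functor $\Abos$ has the following properties.
\begin{enumerate}[(i)]
\item \textbf{(Quantum causality)} If $\alpha$ and $\beta$ are causally disjoint morphisms, then the images of $\Abos(\alpha)$ and $\Abos(\beta)$ commute.
\item \textbf{(Time slice axiom)} If $\alpha$ is a Cauchy morphism, then $\Abos(\alpha)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The two images in (i) are generated by the elements $w(x)$ and $w(y)$, where $x$ and $y$ range over the images of $V(\alpha)$ and $V(\beta)$.
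Proposition~\ref{p:phase}~(ii) gives $\omega(x,y)=0$, so $w(x)w(y)=w(x+y)=w(y)w(x)$.
In (ii), $V(\alpha)$ is a symplectic isomorphism by Proposition~\ref{p:phase}~(iii), and functors preserve isomorphisms.
\end{proof}

\subsection{The fermionic theory}

\begin{definition}
A complex field $(M,S,P)$ is of \emph{definite type} if $P$ has order one and the form $\ip{i\sigma_P(\nn^\flat)\,\cdot}{\cdot}$ is Hermitian and positive definite for each future-directed timelike vector $\nn$.
Here $\nn^\flat=g(\nn,\cdot)$.
The category of these fields is denoted by $\GHD$.
\end{definition}

\begin{prop}\label{p:pos}
For a field of definite type, the Hermitian form $i\omega$ on $V(M,S,P)$ is positive definite.
\end{prop}

\begin{proof}
Given $\phi$, put $K:=\supp\phi$ and $X:=X(G_+\phi,G_+\phi)$.
By assumption, $\nn^\flat(X)\ge0$ for all future-directed timelike $\nn$.
Hence $X$ is real, and at each point it is zero or past-directed causal.
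It is supported in $J_+(K)$.
By Lemma~\ref{l:current}, its divergence is $i\ip{\phi}{G_+\phi}-i\ip{G_+\phi}{\phi}$, which is supported in $K$.
Lemma~\ref{l:green}~(i) and Lemma~\ref{l:flow} now give
\[
i\omega([\phi],[\phi])
=i\int_M\big(\ip{G_+\phi}{\phi}-\ip{\phi}{G_+\phi}\big)\dV
=-\int_M\dive X\dV\ \ge\ 0 .
\]
A positive semi-definite form which is non-degenerate is positive definite, by the Cauchy--Schwarz inequality.
\end{proof}

Thus $(V,i\omega)$ is a functor from $\GHD$ to complex pre-Hilbert spaces and linear isometries.
We put
\[
\Aferm:=\CAR\circ(V,i\omega):\GHD\longrightarrow\CAlg .
\]
Section~\ref{s:sol} identifies this with the functor of the same name in \cite{BG}.

\begin{thm}[{B\"ar and Ginoux \cite[Thm.~3.20]{BG}}]\label{t:ferm}
The functor $\Aferm$ has the following properties.
\begin{enumerate}[(i)]
\item \textbf{(Quantum causality)} If $\alpha$ and $\beta$ are causally disjoint morphisms, then the images of $\Aferm(\alpha)$ and $\Aferm(\beta)$ super-commute.
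That is, $AB=(-1)^{pq}BA$ for elements $A$ and $B$ of the respective images with parities $p$ and $q$.
\item \textbf{(Time slice axiom)} If $\alpha$ is a Cauchy morphism, then $\Aferm(\alpha)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:phase}~(ii) and the relations \eqref{e:car}, the generators $\mathbf a(x),\mathbf a(x)^*$ of the first image anti-commute with those of the second.
This gives (i) for products of generators, and then in general by linearity and continuity.
Assertion (ii) follows from Proposition~\ref{p:phase}~(iii) as before.
\end{proof}

\begin{rem}
The proofs used only that $\ip{i\sigma_P(\nn^\flat)\,\cdot}{\cdot}$ is positive \emph{semi}-definite.
So Proposition~\ref{p:pos} and Theorem~\ref{t:ferm} hold under this weaker assumption.
\end{rem}

\subsection{Spaces of solutions}\label{s:sol}

In \cite{BG} the fermionic algebra is built on the space $\SOL(M,S,P)$ of those smooth solutions of $Pu=0$ which are supported in $J_+(K)\cup J_-(K)$ for some compact $K$.
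Morphisms act there by sending $G\phi$ to $G$ of the extension of $\phi$ by zero.
The scalar product is
\[
(u,v)_\Sigma:=\int_\Sigma\ip{i\sigma_P(\nn^\flat)u}{v}\dA=\int_\Sigma\nn^\flat(X(u,v))\dA ,
\]
where $\Sigma$ is a smooth spacelike Cauchy hypersurface with future-directed unit normal $\nn$.
The existence of such a $\Sigma$ is needed only to write down that definition.
We show that every choice gives back $(V,i\omega)$.

\begin{prop}\label{p:sol}
For a field of definite type, $G$ induces a linear bijection $V(M,S,P)\to\SOL(M,S,P)$.
For every smooth spacelike Cauchy hypersurface $\Sigma$,
\begin{equation}\label{e:iso}
(G\phi,G\psi)_\Sigma=i\omega([\phi],[\psi]).
\end{equation}
\end{prop}

\begin{proof}
The map is well defined and injective by construction.
Let $u$ be a solution supported in $J_+(K)\cup J_-(K)$, and let $L$ be a compact neighborhood of $K$, so that $J_\pm(K)\subset I_\pm(L)$.
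A partition of unity subordinate to $I_+(L)$, $I_-(L)$ and $M\setminus\supp u$ gives $u=u_+-u_-$ with $\supp u_\pm\subset J_\pm(L)$.
Then $\phi:=Pu_+=Pu_-$ has compact support by (C1).
Lemma~\ref{l:green}~(ii) yields $u_\pm=G_\pm\phi$, so $u=G\phi$.

Now let $\phi,\psi$ be arbitrary.
The current $X_\pm:=X(G\phi,G_\pm\psi)$ has divergence $-i\ip{G\phi}{\psi}$ by Lemma~\ref{l:current}.
By (C2), it has compact support in $J_\mp(\Sigma)$, which is a manifold with boundary $\Sigma$ and outward normal $\pm\nn$.
Since $g(\nn,\nn)=-1$, the divergence theorem reads
\[
\int_\Sigma\nn^\flat(X_\pm)\dA=\mp\int_{J_\mp(\Sigma)}\dive X_\pm\dV=\pm i\int_{J_\mp(\Sigma)}\ip{G\phi}{\psi}\dV .
\]
The difference of these two equations is \eqref{e:iso}.
\end{proof}

By the definition of $\SOL$ on morphisms, these unitary maps are natural.
Hence $\Aferm$ and $\CAR\circ\SOL$ are naturally isomorphic, compatibly with the gradings, and Theorem~\ref{t:ferm} holds for the latter functor as well.

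\begin{rem}
Formula \eqref{e:iso} appears with the opposite sign in the proof of \cite[Thm.~4.5]{BG}; this does not affect the two theorems considered here.
Our sign can be checked on $(\R,-dt^2)$ with $P=i\frac{d}{dt}$.
There $i\sigma_P(\nn^\flat)=1$ and $G\phi=-i\int\phi\,dt$, and both sides of \eqref{e:iso} equal $\int\phi\,dt\cdot\overline{\int\psi\,dt}$.
\end{rem}

\subsection{Real fermions}

The self-dual variant in \cite{BG} follows by complexification.
Let $S$ be a real bundle with inner product over a globally hyperbolic $M$.
Let $Q$ be a formally skew-adjoint first order operator on $S$ with Green's operators $E_\pm$, and put $E:=E_+-E_-$.
Assume that $\ip{\sigma_Q(\nn^\flat)\,\cdot}{\cdot}$ is a Euclidean scalar product for each future-directed timelike $\nn$.

Then $(M,S\otimes\CC,-iQ)$ is a field of definite type with Green's operators $iE_\pm$.
Its phase space is the complexification of $V_\R:=\DD(M,S)/\ker E$, and morphisms of real triples induce the complexifications of the maps between the spaces $V_\R$.
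On $V_\R$ the form
\[
i\omega([\phi],[\psi])=-\int_M\ip{E\phi}{\psi}\dV
\]
is real.
So $V_\R$ is a functor to real pre-Hilbert spaces by Proposition~\ref{p:pos}, and it inherits the three properties in Proposition~\ref{p:phase}.
By Proposition~\ref{p:sol}, $E$ identifies $V_\R$ with the real solution space carrying the product $\int_\Sigma\ip{\sigma_Q(\nn^\flat)u}{v}\dA$ used in \cite{BG}.
The proof of Theorem~\ref{t:ferm}, with the generators $\mathbf b(x)$, now shows that $\CAR_{\mathrm{sd}}\circ V_\R$ satisfies quantum causality and the time slice axiom.

\appendix
\section{CCR and CAR algebras}\label{s:app}

We state the classical facts which enter the definition of the functors.

For a real symplectic vector space $(V,\omega)$ there is a unital C$^*$-algebra $\CCR(V)$ generated by elements $w(x)$, $x\in V$, with
\[
w(0)=1,\qquad w(-x)=w(x)^*,\qquad w(x+y)=e^{i\omega(x,y)/2}\,w(x)w(y).
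\]
For a complex pre-Hilbert space $(V,(\cdot,\cdot))$ there is a unital C$^*$-algebra $\CAR(V)$ generated by $1$ and elements $\mathbf a(x)$, anti-linear in $x\in V$, with
\begin{equation}\label{e:car}
\{\mathbf a(x),\mathbf a(y)\}=0,\qquad\{\mathbf a(x)^*,\mathbf a(y)\}=(x,y)\cdot1 .
\end{equation}
In either case, any two non-zero C$^*$-algebras with such generators are related by a unique $*$-isomorphism matching the generators \cite[Thms.~5.2.8 and 5.2.5]{BR}.

If a linear map $T:V\to V'$ preserves the forms, then the elements $w(Tx)$, respectively $\mathbf a(Tx)$, satisfy the relations for $V$.
By uniqueness, $w(x)\mapsto w(Tx)$, respectively $\mathbf a(x)\mapsto\mathbf a(Tx)$, extends to an isomorphism onto the subalgebra which they generate.
This makes $\CCR$ and $\CAR$ functors with values in $\CAlg$.

For a real pre-Hilbert space $V$, the algebra $\CAR_{\mathrm{sd}}(V)$ is the C$^*$-Clifford algebra.
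It is the C$^*$-completion of the complex unital $*$-algebra with self-adjoint generators $\mathbf b(x)$, linear in $x\in V$, and relations $\{\mathbf b(x),\mathbf b(y)\}=(x,y)\cdot1$.
Each linear isometry $T$ induces a unique injective unital $*$-homomorphism with $\mathbf b(x)\mapsto\mathbf b(Tx)$, see \cite[Sec.~1.2]{PR}.
Both $\CAR(V)$ and $\CAR_{\mathrm{sd}}(V)$ are graded by the automorphism induced by $-\mathrm{id}_V$.

\end{document}
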